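\documentclass[aps,prb,onecolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\Prob}{\mathrm{Prob}}

\begin{document}
\title{Finite spin-glass transition of the $\pm J$ XY model on a
three-dimensional hierarchical lattice: spin-glass order without
chiral-glass order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The XY model with independent symmetric $\pm J$ bonds is studied by a
rigorous renormalization method. For any closed interval of positive
temperatures we construct a hierarchical lattice of dimension three with
spin-glass long-range order throughout the interval. The order is absent at
high temperatures, so there is a finite spin-glass transition. The
chiral-glass susceptibility stays bounded in the same interval. Frozen spins
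therefore do not imply frozen chirality, contrary to a common premise. On the
simple cubic lattice we prove a dynamical substitute for this premise:
spin-glass order forces a power-law tail in the relaxation of the bond
chirality. Whether the two transitions coincide on the simple cubic lattice
is not decided.
\end{abstract}
\maketitle

\section{Introduction}

A frustrated XY magnet can order in two ways. The spins may choose their
directions, and a canted structure may choose its handedness. The second
variable is Villain's chirality.\cite{Villain} In the Edwards-Anderson
model\cite{EA} either variable may freeze into a random pattern. We denote the
spin-glass and chiral-glass transition temperatures by $T_\mathrm{sg}$ and
$T_\mathrm{cg}$.

Three pictures have been proposed in three dimensions. The earliest is that
$T_\mathrm{sg}=0$.\cite{Morris,Jain} The second is spin-chirality decoupling,
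$T_\mathrm{sg}<T_\mathrm{cg}$.\cite{KawamuraLi} For Gaussian bonds Obuchi and
Kawamura\cite{Obuchi} estimated $T_\mathrm{sg}=0.275^{+0.013}_{-0.052}$ and
$T_\mathrm{cg}=0.313^{+0.013}_{-0.018}$. The third is a single
transition.\cite{LeeYoung} For $\pm J$ bonds Yamamoto, Sugashima and
Nakamura\cite{YSN} obtained $T_\mathrm{sg}=0.455(15)$ and
$T_\mathrm{cg}=0.467(10)$, and argued that the spins drive the transition.
Pixley and Young\cite{Pixley} found very similar spin and chiral correlation
lengths, and a lower critical dimension close to three.

These conclusions are numerical, and two basic points have remained unproved.
One is that XY spins with symmetric random bonds can have a finite spin-glass
transition in three dimensions. The other is that frozen spins produce frozen
chirality. The second point is usually regarded as obvious. It is used in
Ref.~\onlinecite{YSN} to explain the chiral order as a secondary effect.

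Proofs of spin-glass order exist for Ising spins on hierarchical
lattices,\cite{BerkerOstlund} where the Migdal-Kadanoff recursion is exact.
Collet and Eckmann\cite{CE} treated a very large number of branches. Pei\cite{Pei}
recently reached the three-dimensional diamond lattice. Both works require
bonds with a bounded density, and they are the closest to ours. For continuous
spins on such lattices we know only numerical results. The transition
temperature of the clock model tends to zero in the XY limit,\cite{Ilker} and a
nematic phase was reported for Heisenberg spins.\cite{Tunca}

In this paper we settle both points on a decorated hierarchical lattice of
dimension three. The Hamiltonian, the bond distribution and the
susceptibilities are those of Ref.~\onlinecite{YSN}. We prove that there is a
finite spin-glass transition. We also prove that the ordered phase contains a
whole interval of temperatures in which the chiral-glass susceptibility is
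finite. To our knowledge this is the first proof of either statement for this
model. We then show what can be retained of the second point on the simple
cubic lattice.

Section~\ref{sec:method} defines the lattice, states the main theorem and
develops the estimates for one renormalization step.
Section~\ref{sec:results} proves the results. Section~\ref{sec:summary}
discusses their meaning and their limits.

\section{Model and Method}
\label{sec:method}

\subsection{Model and physical quantities}

The Hamiltonian is
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}J_{ij}\,\bS_i\cdot\bS_j,
\qquad \bS_i=(\cos\theta_i,\sin\theta_i).
\end{equation}
The $J_{ij}$ are independent and equal to $\pm1$ with probability $1/2$. We
put $\beta=1/T$. Thermal averages are written $\langle\cdots\rangle$. Averages
and probabilities over the bonds are written $[\cdots]$ and $\Prob$.

The lattice is built from networks with two terminals. It depends on two large
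integers $m$ and $k_0$. Put
\begin{equation}
b_k=2^{k^2},\qquad M_k=b_{k+2}^2,\qquad M_*=2^{k_0^3}.
\end{equation}
\begin{enumerate}
\item A \emph{bundle} is $m$ chains of two bonds, connected in parallel.
\item A \emph{link} is two bundles and one bond, connected in series.
\item $\Gamma_{k_0}$ is $M_*$ links in parallel.
\item A \emph{path} of level $k$ is $b_k$ copies of $\Gamma_k$ in series, and
$\Gamma_{k+1}$ is $M_k$ such paths in parallel.
\end{enumerate}
A copy of $\Gamma_k$ is called a \emph{block} of level $k$. We study
$\Gamma_n$, $n>k_0$, with all spins free. The distance between its terminals is
$L_n=5\prod_{k_0\le k<n}b_k$. Its number of bonds is a constant times
$L_n^3(b_nb_{n+1})^2$, and its number of sites $N_n$ is of the same order.
Thus
\begin{equation}
\log_2N_n=n^3+O(n^2),\qquad \lim_{n\to\infty}\frac{\ln N_n}{\ln L_n}=3 .
\label{eq:dim}
\end{equation}
This limit is the usual dimension of a hierarchical lattice.

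A plaquette $\alpha$ is a closed loop of four bonds. Every plaquette lies in a
bundle and is frustrated with probability $1/2$. Its chirality is the directed
sum
$\kappa_\alpha=(2\sqrt2)^{-1}\sum_{\langle ij\rangle\in\alpha}
J_{ij}\sin(\theta_i-\theta_j)$, so $|\kappa_\alpha|\le\sqrt2$. With $N$ sites
and $N_\square$ plaquettes, the susceptibilities are
\begin{equation}
\chi_\mathrm{sg}=\frac1N\sum_{i,j}[\langle\bS_i\cdot\bS_j\rangle^2],\qquad
\chi_\mathrm{cg}=\frac1{N_\square}\sum_{\alpha,\alpha'}
[\langle\kappa_\alpha\kappa_{\alpha'}\rangle^2].
\end{equation}
Spin-glass long-range order means that $\chi_\mathrm{sg}/N$ stays positive.
Gauge symmetry gives $[\langle\bS_i\cdot\bS_j\rangle]=0$ for $i\ne j$, so such
order has no ferromagnetic component.

\begin{theorem}\label{thm:main}
Let $0<T_1<T_2<\infty$. There are $m$, $k_0$ and constants $q_0>0$,
$\chi_0<\infty$ such that the lattices $\Gamma_n$ have the following
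properties.

(a) $\chi_\mathrm{sg}\ge q_0N$ for all $n>k_0$ and all $T_1\le T\le T_2$.

(b) $\chi_\mathrm{cg}\le\chi_0$ for all $n>k_0$ and all $T_1\le T\le T_2$.

(c) $\chi_\mathrm{sg}/N\to0$ as $n\to\infty$ for all sufficiently large $T$.
\end{theorem}

In particular, the supremum $T_\mathrm{sg}$ of the temperatures with
spin-glass order satisfies $T_2\le T_\mathrm{sg}<\infty$.

\subsection{Renormalization method}

The \emph{angle} $\Delta$ of a network is the difference of its terminal
angles. Its \emph{weight} $W(\Delta)$ is the Boltzmann factor integrated over
the other spins. It is smooth, positive and even, and constant factors are
immaterial. Weights are multiplied in parallel and convolved in series.
Reversing the bonds at one terminal shifts $\Delta$ by $\pi$. Hence
\begin{equation}
W(\cdot)\ \text{and}\ W(\cdot+\pi)\ \text{have the same distribution.}
\label{eq:gauge}
\end{equation}

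Call $W$ \emph{$K$-smooth} if $(\ln W)''\ge-K$. The constants add in parallel.
A positive mixture of $K$-smooth functions is $K$-smooth, because its
$(\ln W)''$ is an average plus a variance. The convolution of $l$ weights that
are $K$-smooth is $(K/l)$-smooth. To see this, write it as the integral of
$\prod_iW_i(u_i+\Delta/l)$ over $\sum_iu_i\equiv0$.

Until Sec.~\ref{sec:high} we assume $T_1\le T\le T_2$. The weight of a link is
a mixture of translates of $e^{\beta\cos\Delta}$. Therefore every block of
level $k$ is $K_k$-smooth, where
\begin{equation}
K_{k_0}=M_*/T_1,\qquad K_{k+1}=K_kM_k/b_k .
\end{equation}
The letter $s$ always denotes $0$ or $\pi$. Since $W'(s)=0$ and $W$ is
periodic, a $K$-smooth weight satisfies
\begin{equation}
W(s+x)\ge W(s)e^{-Kx^2/2},\qquad |(\ln W)'|\le2\pi K .
\label{eq:smooth}
\end{equation}

We follow three random quantities:
\begin{align}
Y(W;\rho)&=\max_s\sup_{|x|\le\pi/2}
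\Big\{\ln\frac{W(s+x)}{W(s)}+\frac{\rho x^2}2\Big\}\ \ge0,\\
D(W)&=\ln\frac{W(0)}{W(\pi)},\qquad
\Omega(W)=\sup_\Delta\Big|\ln\frac{W(\Delta)}{W(\Delta+\pi)}\Big| .
\end{align}
A small $Y$ means that $W$ has two wells of stiffness at least $\rho$, at $0$
and at $\pi$. The splitting $D$ of the wells acts as an Ising coupling. The
quantity $\Omega$ bounds this coupling at all angles. Put
\begin{equation}
\Lambda_k=(k!)^5,\qquad \rho_k=\frac{K_k}{\Lambda_k},\qquad
r_k=\frac{\rho_k}{b_kk^4}.
\end{equation}
For a block of level $k$, $Y$ means $Y(W;\rho_k)$. For a path $P$ of level $k$,
$Y_P$ means $Y(W_P;r_k)$.

We first fix $m$ (Sec.~\ref{sec:flow}) and then take $k_0$ large. All
inequalities are asserted for every $k\ge k_0$ once $k_0$ is large enough.
Positive constants $c,C$ may depend on $T_1,T_2,m$, but not on $k_0,k,n,T$. We
drop the index $k$ when it is clear. The following relations are used
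repeatedly:
\begin{equation}
2^{k^3/4}\le K\le2^{2k^3},\qquad r\ge2^{k^3/5},\qquad
\Lambda,\ k,\ M/b^2=b^{o(1)} .
\end{equation}

\subsection{Estimates for one step}

Consider a path with block weights $W_1,\dots,W_b$. Cut each $W_i$ into its
two wells,
\[
W_i(s+x)=z_i^s\,w_i^s(x)\qquad(|x|\le\pi/2),
\]
where $w_i^s$ is an even probability density supported on $|x|\le\pi/2$. For an
\emph{assignment} $\bs=(s_1,\dots,s_b)$ put $|\bs|=\sum_is_i$ and
$z_\bs=\prod_iz_i^{s_i}$. Let $G_\bs$ be the convolution of the $w_i^{s_i}$ on
the real line. Then
\begin{equation}
W_P(s+x)=\sum_{\nu\in\mathbb Z}\ \sum_{|\bs|\equiv s-\pi\nu}
z_\bs\,G_\bs(x+\pi\nu),
\label{eq:path}
\end{equation}
with congruences modulo $2\pi$. The terms with $\nu\ne0$ are called winding
terms. Put $Z_s=\sum_{|\bs|\equiv s}z_\bs$.

If a block has $Y\le1$, the definition of $Y$ and Eq.~(\ref{eq:smooth}) give
\begin{equation}
1\le\frac{z^s\sqrt K}{W(s)}\le C\sqrt\Lambda,\qquad
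\frac{c}{\sqrt\Lambda}\,\mathbf 1_{\{Kx^2\le1\}}\le
\frac{w^s(x)}{\sqrt K}\le Ce^{-Kx^2/2\Lambda}.
\label{eq:well}
\end{equation}
The first lemma says that a long series connection has its maximum at the
center up to a very small error. An ordinary central limit error would not
survive multiplication by $M$.

\begin{lemma}\label{lem:conv}
If all blocks of the path have $Y\le1$, then for every $\bs$ and every real $x$
\begin{equation}
\sqrt K/b\le G_\bs(0)\le\sqrt K,\qquad
G_\bs(x)\le G_\bs(0)\exp\big(e^{-\sqrt b}-rx^2\big).
\end{equation}
\end{lemma}

\begin{proof}
Rescale $x$ so that $K=1$, and drop $\bs$. By Eq.~(\ref{eq:well}),
$\int e^{x^2/4\Lambda}w_i\,dx\le C\sqrt\Lambda$. Jensen's inequality gives
$\int e^{x^2/(C\Lambda\ln\Lambda)}w_i\,dx\le2$. Since $w_i$ is even, it follows
that
\[
\int e^{tx}w_i\,dx\le e^{Vt^2/2},\qquad V=C\Lambda\ln\Lambda .
\]
Also $e^{tx}w_1(x)\le Ce^{Vt^2/2}$. Hence $e^{tx}G(x)\le Ce^{bVt^2/2}$, and
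\begin{equation}
G(x)\le Ce^{-x^2/2bV}.
\label{eq:chernoff}
\end{equation}

The variance $v_i$ of $w_i$ lies between $c\Lambda^{-1/2}$ and $V$. Its fourth
moment is at most $CV^2$. For $|t|\le\Lambda^{-2}$, Taylor expansion of the
Fourier transform therefore gives
\[
e^{-v_it^2}\le\hat w_i(t)\le e^{-v_it^2/4}.
\]
For $|t|\ge\Lambda^{-2}$, the uniform component in Eq.~(\ref{eq:well}) gives
\[
|\hat w_i(t)|\le1-c\Lambda^{-1/2}\big(1-|\sin t/t|\big)\le1-\Lambda^{-5}.
\]
By Plancherel's theorem $\int|\hat w_1\hat w_2|\,dt\le C$. So the integral of
$|\hat G|$ over $|t|\ge\Lambda^{-2}$ is at most $e^{-b^{3/4}}$.

Put $\sigma^2=\sum_iv_i$. Then $b^{1/3}\le\sigma\le b^{2/3}$, and in particular
$1/\sigma\le\Lambda^{-2}$. Fourier inversion gives
$c/\sigma\le G(0)\le C/\sigma$, which proves the first claim. It also gives
\[
G(0)-G(x)=\frac1{2\pi}\int\hat G(t)(1-\cos tx)\,dt
\ge\frac c\sigma\min\Big(1,\frac{x^2}{\sigma^2}\Big)-e^{-b^{3/4}} .
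\]
Here we kept only $|t|\le1/\sigma$ from the region where $\hat G$ is positive.
As $\sigma^2\le bV$, for $x^2\le4bV\ln b$ we obtain
\[
G(x)/G(0)\le\exp\big(e^{-\sqrt b}-cx^2/(bV\ln b)\big).
\]
For larger $x$, Eq.~(\ref{eq:chernoff}) gives $G(x)/G(0)\le e^{-x^2/4bV}$.
Finally, $V\ln b=o(\Lambda k^4)$.
\end{proof}

We distinguish three increasingly strong properties of a path.
\begin{itemize}
\item It is \emph{anchored} if some block has $\Omega\le r/2$.
\item It is \emph{regular} if it is anchored and every block has $Y\le1$.
\item It is \emph{decisive} if it is regular, every block has $|D_i|>k^3$, and
the smallest $|D_i|$ is less than all the others by more than $k^3$.
\end{itemize}

\begin{lemma}\label{lem:path}
(a) For a regular path and $|x|\le\pi/2$, the winding terms in
Eq.~(\ref{eq:path}) sum to at most $e^{-b}Z_s\sqrt K\,e^{-rx^2/2}$. Moreover,
\begin{equation}
Z_s\sqrt K/b\le W_P(s)\le2Z_s\sqrt K,\qquad Y_P\le2e^{-\sqrt b}.
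\label{eq:regular}
\end{equation}

(b) An anchored path has $Y_P\le\sum_iY_i+Cb\ln b$. Every path has $Y_P\le CK$.

(c) For a decisive path and each $s$, one assignment $\bs^*(s)$ carries all but
a fraction $b^2e^{-k^3}$ of $Z_s$. Moreover, $|D(W_P)|\ge k^3/2$.
\end{lemma}

\begin{proof}
For $|x|\le\pi/2$ and $\nu\ne0$ we have $(x+\pi\nu)^2\ge x^2/2+\nu^2$.

(a) Changing the well of the anchoring block shows that $Z_0/Z_\pi$ lies
between $e^{-r/2}$ and $e^{r/2}$. By Lemma~\ref{lem:conv} the winding terms
total at most
\[
CZ_s\sqrt K\,e^{r/2-rx^2/2}\sum_{\nu\ne0}e^{-r\nu^2}.
\]
This is small enough because $r\gg b$. Applying Lemma~\ref{lem:conv} to the
terms with $\nu=0$ gives Eq.~(\ref{eq:regular}).

(b) Put $a_\bs=\prod_iW_i(s_i)$. We bound each well above by a Gaussian, using
the definition of $Y_i$, and below by Eq.~(\ref{eq:smooth}). This gives
\begin{align*}
z_\bs G_\bs(u)&\le a_\bs\,e^{\sum_iY_i}(2\pi/\rho)^{(b-1)/2}e^{-\rho u^2/2b},\\
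z_\bs G_\bs(0)&\ge a_\bs\,e^{-1}(b\sqrt K)^{-(b-1)} .
\end{align*}
In the second line the first $b-1$ variables were restricted to
$|x_i|\le1/(b\sqrt K)$. The sums of $a_\bs$ over the two classes of
assignments differ by a factor at most $e^{r/2}$, and $\rho/2b\ge r$. Summing
over $\nu$ as in (a) gives
\[
W_P(s+x)\le CW_P(s)\,e^{\sum_iY_i}\,(b\sqrt{2\pi\Lambda})^{b-1}e^{-rx^2/2}.
\]
The bound for an arbitrary path follows from Eq.~(\ref{eq:smooth}).

(c) Let $\eta_i<1$ be the ratio of the smaller to the larger of
$z_i^0,z_i^\pi$. Let $i_0$ be the block with the smallest $|D_i|$. By
Eq.~(\ref{eq:well}), every $\eta_i$ and every ratio $\eta_j/\eta_{i_0}$ with
$j\ne i_0$ is at most $\sqrt b\,e^{-k^3}$.

Take the assignment of all the heavier wells, and the one obtained from it by
changing only $i_0$. They belong to different classes and have relative
weights $1$ and $\eta_{i_0}$. Every other assignment changes some $j\ne i_0$.
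Their total relative weight is therefore at most
\[
\sum_{j\ne i_0}\eta_j\prod_i(1+\eta_i)\le b^2e^{-k^3}\eta_{i_0}.
\]
This proves the first claim. It also shows that the smaller $Z_s$ is at most
$2\eta_{i_0}$ times the larger. Equation~(\ref{eq:regular}) then gives
$|D(W_P)|\ge k^3-C\ln b$.
\end{proof}

The next lemma shows that a parallel connection dilutes a defective path.

\begin{lemma}\label{lem:par}
A block of level $k+1$ made of the paths $P_1,\dots,P_M$ has
\begin{equation}
Y\le\frac{C\Lambda k^4}{M}\Big(\sum_{j=1}^M\sqrt{Y_{P_j}}\Big)^2 .
\end{equation}
\end{lemma}

\begin{proof}
A path is $K'$-smooth with $K'=K/b\ge r$. We claim that, for $|x|\le\pi/2$,
\begin{equation}
\ln\frac{W_P(s+x)}{W_P(s)}\le C\sqrt{K'Y_P}\,|x|-\frac{rx^2}2 .
\label{eq:cusp}
\end{equation}
Put $x_0=\sqrt{Y_P/K'}$. For $|x|\ge x_0$ the claim follows from the definition
of $Y_P$. Suppose $|x|<x_0\le\pi/2$. The left side plus $K'x^2/2$ is convex,
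vanishes at $0$, and is at most $3Y_P/2$ at $\pm x_0$. It is therefore at most
$\frac32\sqrt{K'Y_P}\,|x|$. If $x_0>\pi/2$, use the derivative bound in
Eq.~(\ref{eq:smooth}).

Now add Eq.~(\ref{eq:cusp}) over the paths, use $\rho_{k+1}\le Mr/2$, and
maximize over $x$. The result follows because $K'/r=\Lambda k^4$.
\end{proof}

\section{Results}
\label{sec:results}

\subsection{Flow of the weights}
\label{sec:flow}

We use two standard inequalities. Let the signs $\epsilon_j$ be independent and
uniform. If $|a_j|\le a$, then $|\sum_{j\le l}\epsilon_ja_j|$ exceeds
$ta\sqrt l$ with probability at most $2e^{-t^2/2}$. This is Hoeffding's
inequality,\cite{Hoeffding} which holds for any independent centered terms
bounded by $a$. If instead $|a_j|\ge a$, the sum lies in a given open interval
of length $2a$ with probability at most $C/\sqrt l$. This is Erd\H{o}s's form
of the Littlewood-Offord lemma.\cite{Erdos}

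\begin{proposition}\label{prop:flow}
Put $\mu_k=2^{-10k^3}$. For suitable $m$ and $k_0$, a block of any level
$k\ge k_0$ satisfies
\begin{align}
[Y^{40}\mathbf 1_{\{Y>1\}}]&\le\mu_k,\tag{I}\\
\Prob(\Omega>r_k/2)&\le1/2,\tag{II}\\
\sup_u\Prob(|D-u|\le k^3)&\le2^{-k}/b_k.\tag{III}
\end{align}
A path of level $k$ fails to be regular with probability at most $2b_k\mu_k$.
It fails to be decisive with probability at most $4\cdot2^{-k}$.
\end{proposition}

\begin{proof}
\emph{Choice of $m$.} Suppose that $m_\pm$ chains of a bundle have bond product
$\pm1$. Up to a constant,
\[
\ln W_\mathrm{bundle}=m_+f(1+\cos\Delta)+m_-f(1-\cos\Delta),\qquad
f(u)=\ln I_0(\beta\sqrt{2u}).
\]
The product formula $I_0(z)=\prod_l(1+z^2/j_l^2)$, with $j_l$ the positive
zeros of $J_0$, shows that $f$ is strictly concave. Hence
$f(1+\cos\Delta)+f(1-\cos\Delta)$ is largest only at $\Delta=\pm\pi/2$. As
$m\to\infty$, $m_\pm/m\to1/2$ in probability. The normalized weight is even, so
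it converges weakly to $\frac12(\delta_{\pi/2}+\delta_{-\pi/2})$. This is the
fluctuation mechanism for perpendicular coupling found by
Slonczewski.\cite{Slon}

Two bundles in series then give $\frac12(\delta_0+\delta_\pi)$. The weight of a
link therefore converges in probability, with all derivatives, to
$\cosh(\beta\cos\Delta)$. The convergence is uniform for $T_1\le T\le T_2$. Put
\[
\varphi_s(x)=\frac1{x^2}\ln\frac{W_\mathrm{link}(s+x)}{W_\mathrm{link}(s)}
\qquad(|x|\le\pi/2).
\]
A link weight is a mixture of translates of $e^{\beta\cos\Delta}$, so its
logarithm has uniformly bounded derivatives. Thus $\varphi_s$ is uniformly
bounded and Lipschitz. Its average converges uniformly to
$x^{-2}\ln\{\cosh(\beta\cos x)/\cosh\beta\}\le-c$. We fix $m$ so that
$[\varphi_s(x)]\le-c_1<0$ for all $s$, $x$ and $T_1\le T\le T_2$.

\emph{Level $k_0$.} Apply Hoeffding's inequality on a finite net of values of
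$x$. Except with probability $Ce^{-cM_*}$, the sum of $\varphi_s$ over the
$M_*$ links is everywhere below $-c_1M_*/2$. Then $Y=0$, because
$\rho_{k_0}\le c_1M_*$. Since always $Y\le CK_{k_0}$, (I) follows.

The functions $\ln\{W(\Delta)/W(\Delta+\pi)\}$ of the links are independent and
bounded by $2\beta$. They are symmetric in distribution by
Eq.~(\ref{eq:gauge}). Apply Hoeffding's inequality on a net of
$\lceil K_{k_0}\rceil$ angles, and use Eq.~(\ref{eq:smooth}) between the points
of the net. With probability at least $3/4$ we get
$\Omega\le Ck_0^{3/2}\sqrt{M_*}\le r_{k_0}/2$. This is (II).

A link whose bonds are all positive has only positive Fourier coefficients. It
therefore has $D\ge c$, and it occurs with probability $2^{-4m-1}$. Except with
probability $e^{-cM_*}$, at least $cM_*$ links thus have $|D|\ge c$. Given the
moduli, the signs of the splittings are independent and uniform. Erd\H{o}s's
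lemma bounds the probability in (III) by $Ck_0^3/\sqrt{M_*}$, which suffices.

\emph{Paths.} Assume (I)--(III) at level $k$. A path is not anchored with
probability at most $2^{-b}$. It is not regular with probability at most
$b\mu_k+2^{-b}\le2b\mu_k$. Some block has $|D_i|\le k^3$ with probability at
most $2^{-k}$. If the gap condition fails, some $|D_j|$ lies within $k^3$ of
$\min_{i\ne j}|D_i|$. Conditioning on the other blocks and summing over $j$
bounds this probability by $2\cdot2^{-k}$. The statements on paths follow.

\emph{Step for (I).} Define $U_j=0$ if $P_j$ is regular. Define
$U_j=\max_i\sqrt{Y_i}$ if it is anchored but not regular, and $U_j=\sqrt K$ if
it is not anchored. The $U_j$ are independent, each is $0$ or at least $1$, and
\[
[U_j^{80}]\le b\mu_k+2^{-b}K^{40}\le2b\mu_k .
\]
By Lemma~\ref{lem:path}, the regular paths together contribute at most $1$ to
$\sum_j\sqrt{Y_{P_j}}$. Each other path has $Y_{P_j}\le C(b\ln b)U_j^2$.
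Lemma~\ref{lem:par} shows that the new block has $Y<1$ if all its paths are
regular. In every case it gives
\[
Y\mathbf 1_{\{Y>1\}}\le b^{-0.9}\Big(\sum_jU_j\Big)^2 .
\]
Expand the 80th power of the sum and group equal indices. Each group
contributes a factor at most $M[U_1^{80}]\le2Mb\mu_k\le1$. Hence
\[
[Y^{40}\mathbf 1_{\{Y>1\}}]\le Cb^{-36}Mb\mu_k\le b^{-32}\mu_k\le\mu_{k+1}.
\]

\emph{Step for (II).} Convolution does not increase $\Omega$, so an anchored
path has $\Omega\le r/2$. All $M$ paths are anchored with probability at least
$1-M2^{-b}\ge3/4$. Condition on the functions
$\ln\{W_{P_j}(\Delta)/W_{P_j}(\Delta+\pi)\}$ up to their signs. The signs are
independent and uniform by Eq.~(\ref{eq:gauge}). The net argument, now with
$\lceil K_{k+1}\rceil$ angles, gives $\Omega\le Ck^{3/2}\sqrt M\,r_k$ with
conditional probability at least $3/4$. This suffices, because
$r_{k+1}/r_k\ge\sqrt M\,2^{2k}k^{-6}$.

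\emph{Step for (III).} The new splitting is exactly $\sum_jD(W_{P_j})$, a sum
of independent symmetric terms. Except with probability $e^{-cM}$, at least
half of the paths are decisive. These have $|D(W_{P_j})|\ge k^3/2$. By
Erd\H{o}s's lemma, the probability in (III) at level $k+1$ is at most
\[
C/\sqrt M=C/b_{k+2}\le2^{-k-1}/b_{k+1}.\qedhere
\]
\end{proof}

\subsection{Spin-glass order}

We now descend from the whole lattice to a single spin. The use of a chain of
nested blocks, with a gap condition at each level, is due to Collet and
Eckmann;\cite{CE} see also Ref.~\onlinecite{Pei}.

Given the terminal spins of a block, its paths are independent of one another
and of the exterior. The block angles $\Delta_1,\dots,\Delta_b$ in a path have
density proportional to $\prod_iW_i(\Delta_i)$, subject to their sum being the
angle of the path. Put
\[
\delta_k=b_k^{1/20}/\sqrt{K_k},\qquad \varepsilon_k=\exp(-b_k^{1/20}).
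\]
A block of level $k$ is \emph{aligned} if its angle is within $\delta_k$ of $0$
or $\pi$.

\begin{lemma}\label{lem:down}
Condition a regular path of level $k$ on having angle $s+x$, where
$|x|\le\delta_{k+1}$.

(a) All its blocks are aligned, except with thermal probability
$\varepsilon_k$.

(b) If the path is decisive, its blocks are aligned and lie in the wells
$\bs^*(s)$, except with thermal probability $2^{-k}$.

(c) The total variation distance between the distributions of $\Delta_i$ and
$-\Delta_i$ is at most $b^{-0.95}$.
\end{lemma}

\begin{proof}
We have $Kx^2/b\le b_{k+1}^{1/10}/M\le b^{-1.9}/4$. By Eqs.~(\ref{eq:smooth})
and (\ref{eq:regular}), $W_P(s+x)\ge Z_s\sqrt K/2b$. The terms of
Eq.~(\ref{eq:path}), divided by $W_P(s+x)$, are probabilities of disjoint
events.

(a) The winding terms have probability at most $2be^{-b}$. In the other terms,
restrict block $i$ to be nonaligned. The convolution of the remaining densities
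is at most $C\sqrt K$. By Eq.~(\ref{eq:well}) the restricted terms total at
most $CZ_s\sqrt{K\Lambda}\exp(-b^{1/10}/2\Lambda)$. Sum over $i$ and divide by
$W_P(s+x)$.

(b) By Lemmas~\ref{lem:conv} and \ref{lem:path}(c), the terms with $\nu=0$ and
$\bs\ne\bs^*(s)$ have probability at most $Cb^3e^{-k^3}$. Add the winding terms
and (a).

(c) Let $R$ be the convolution of the other $b-1$ weights. The densities of
$\Delta_i$ and $-\Delta_i$ are
\[
p_\pm(u)=W_i(u)R(s\pm x-u)/W_P(s+x).
\]
Since $R$ is $K/(b-1)$-smooth,
\[
\sqrt{R(s+x-u)R(s-x-u)}\ge R(s-u)\,e^{-Kx^2/2(b-1)} .
\]
Hence $A=\int\sqrt{p_+p_-}\,du\ge\exp\{-Kx^2/2(b-1)-Y_P\}$. The total variation
distance is at most
\[
\sqrt{1-A^2}\le\{Kx^2/(b-1)+2Y_P\}^{1/2}\le b^{-0.95}.\qedhere
\]
\end{proof}

The angle of $\Gamma_n$ itself has density proportional to its weight. If
$Y\le1$, Eq.~(\ref{eq:well}) shows that $\Gamma_n$ is aligned except with
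thermal probability $\varepsilon_n$. If also $|D|>n^3$, it is aligned in its
heavier well except with thermal probability $2^{-n}$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $i$ be a terminal of a block $B_{k_0}$ of the lowest level. Let
$B_{k_0}\subset\dots\subset B_n=\Gamma_n$ be the blocks containing $B_{k_0}$,
and let $P_k$ be the path of $B_{k+1}$ that contains $B_k$. By
Proposition~\ref{prop:flow}, except on a set of bonds of probability
$C2^{-k_0}$, every $P_k$ is decisive and $\Gamma_n$ has $Y\le1$ and $|D|>n^3$.

Fix such bonds and apply Lemma~\ref{lem:down}(b) from the top level downward.
Except with thermal probability $C2^{-k_0}$, every block of every $P_k$ is
aligned in a well determined by the bonds alone. Let $a$ be the first terminal
of $\Gamma_n$. The difference $\theta_i-\theta_a$ is a sum of at most $b_k$ of
these block angles from each level. It therefore lies within
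$\sum_kb_k\delta_k\le C2^{-k_0}$ of a multiple of $\pi$ determined by the
bonds. For any two such sites $i,j$ it follows that
\[
[\langle\bS_i\cdot\bS_j\rangle^2]\ge1-C2^{-k_0}\ge1/2 .
\]
A path of $b$ lowest blocks has $b-1$ interior terminals. These sites thus form
at least a fraction $1/(2N_{k_0})$ of all sites. We may take
$q_0=1/(8N_{k_0}^2)$.
\end{proof}

\subsection{Chiral-glass susceptibility}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
In this proof constants may also depend on $k_0$, which is now fixed. Let $B_k$
and $P_k$ be the blocks and paths containing a plaquette $\alpha$. Let
$h_k(\Delta)$ be the thermal average of $\kappa_\alpha$ given that $B_k$ has
angle $\Delta$. Reflection of all spins shows that $h_k$ is odd. Moreover,
$h_{k+1}$ is the conditional average of $h_k$.

Let $\bar h_k\le\sqrt2$ be the supremum of $|h_k|$ over aligned angles. The set
of aligned angles is symmetric under $\Delta\to-\Delta$. If $P_k$ is regular,
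parts (a) and (c) of Lemma~\ref{lem:down} give
\begin{equation}
\bar h_{k+1}\le b_k^{-0.95}\,\bar h_k+2\varepsilon_k .
\label{eq:forget}
\end{equation}

Consider plaquettes $\alpha,\alpha'$ whose smallest common block has level
$l+1$, with $l\ge2k_0$. They lie in different blocks of level $l$. Conditioning
on all terminal spins of that level gives
\[
\langle\kappa_\alpha\kappa_{\alpha'}\rangle
=\langle h_l(\Delta)\,h'_l(\Delta')\rangle,
\]
where $\Delta,\Delta'$ are the angles of the two blocks. Suppose that
$\Gamma_n$ has $Y\le1$ and that the paths containing either plaquette are
regular for all $l/2\le k<n$. By Proposition~\ref{prop:flow} this fails with
probability at most
\[
\mu_n+4\sum_{k\ge l/2}b_k\mu_k\le2^{-1.25\,l^3+O(l^2)} .
\]
When it holds, both blocks are aligned except with thermal probability
$2\sum_{k\ge l}\varepsilon_k$. Iterating Eq.~(\ref{eq:forget}), and using
$\sum_{l/2\le k<l}k^2=\frac7{24}l^3+O(l^2)$, we get
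\[
\bar h_l,\ \bar h'_l\le2^{-0.95\,(7/24)\,l^3+O(l^2)} .
\]
The terms containing $\varepsilon_k$ are doubly exponentially small in $l^2$
and do not affect these bounds. Since $4\times0.95\times7/24>1.1$,
\begin{equation}
[\langle\kappa_\alpha\kappa_{\alpha'}\rangle^2]\le C\,2^{-1.1\,l^3}.
\label{eq:cg}
\end{equation}
A block of level $l+1$ contains $2^{l^3+O(l^2)}$ plaquettes. The sum of
Eq.~(\ref{eq:cg}) over $\alpha'$ thus converges, uniformly in $\alpha$, $n$ and
$T$. The plaquettes in the same block of level $2k_0$ as $\alpha$ add a bounded
amount.
\end{proof}

In terms of the length $L_l$, Eq.~(\ref{eq:cg}) gives decay at least as fast as
$L_l^{-3.3+o(1)}$. The spin-glass correlation between terminals does not decay
at all.

\subsection{High temperatures}
\label{sec:high}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $\omega_k$ be the largest value of $\max\ln W-\min\ln W$ for a block of
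level $k$, over all bond configurations. We have $\omega_{k_0}\le2\beta M_*$,
which is at most $1/4$ for large $T$. If $\omega_k\le1/4$, weights normalized
to mean one satisfy $|W_i-1|\le1/3$. The function $W_P-1$ is the normalized
convolution of the $W_i-1$, so $|W_P-1|\le3^{-b}$. Hence
$\omega_{k+1}\le3M3^{-b}\le2^{-k}$.

Let site $i$ lie in a block of level $n-1$ that is neither first nor last in
its path. Let $j$ lie outside that path. Integrate out the interiors of the two
neighboring blocks, and reverse all spins in the block of $i$. This changes the
sign of $\bS_i\cdot\bS_j$. It changes the Boltzmann weight by a factor between
$e^{-2\omega_{n-1}}$ and $e^{2\omega_{n-1}}$. Thus
$|\langle\bS_i\cdot\bS_j\rangle|\le C\omega_{n-1}$. All but a fraction
$O(1/b_{n-1})$ of the pairs are of this kind.
\end{proof}

\subsection{Relaxation of the chirality on the simple cubic lattice}

Theorem~\ref{thm:main} shows that spin-glass order alone does not force static
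chiral order. It does force slow chiral dynamics, and this can be proved on the
simple cubic lattice itself.

Take a periodic cube with $N=L^3$ sites. Each spin attempts a Metropolis move
to a uniformly chosen angle at rate one. Let
$j_{xy}=J_{xy}\sin(\theta_x-\theta_y)$ be the bond chirality, whose circulation
is $2\sqrt2\,\kappa_\alpha$. Its equilibrium relaxation function is
$A_L(t)=[\langle j_{xy}(0)j_{xy}(t)\rangle]$.

\begin{theorem}\label{thm:cubic}
Let $T>0$, and suppose that $\chi_\mathrm{sg}/N\to q>0$ along a sequence of
sizes. Along that sequence
\begin{equation}
\liminf_{L\to\infty}A_L(t)\ge c(T)\,q^6\,t^{-2}\qquad(t\ge1),
\end{equation}
with $c(T)>0$.
\end{theorem}

\begin{proof}
We use the integration by parts behind Mermin's classical
inequality.\cite{Mermin} Take concentric cubes $Q\subset Q'$ of sides $\ell$
and $3\ell$. Let $g$ equal $1$ on $Q$ and $0$ outside $Q'$, with
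$|g_x-g_y|\le1/\ell$ on bonds. Put
\[
{\cal R}=\sum_xg_x\frac{\partial}{\partial\theta_x},\qquad
\Phi={\cal R}{\cal H}=\sum_{\langle xy\rangle}(g_x-g_y)j_{xy}.
\]
Then $\langle{\cal R}F\rangle=\beta\langle\Phi F\rangle$ for every smooth $F$.
The choice $F=\Phi$ gives $\langle\Phi^2\rangle\le CT\ell$. Now choose
\[
F=\frac1{\ell^3N}\sum_{x\in Q}\sum_{y\notin Q'}
\langle\bS_x\cdot\bS_y\rangle\sin(\theta_x-\theta_y).
\]
Translation invariance of the bond average gives
$[\langle{\cal R}F\rangle]=\chi_\mathrm{sg}/N-O(\ell^3/N)$. Also $|F|\le1$.
One spin move changes $F$ by at most $2/\ell^3$ in $Q$, and by at most $2/N$
elsewhere. The Dirichlet form of the dynamics therefore satisfies
${\cal E}(F)\le4/\ell^3$.

Let ${\cal P}_t$ be the semigroup of the dynamics and $\|\cdot\|$ the thermal
$L^2$ norm. By detailed balance ${\cal P}_t$ is self-adjoint. The spectral
theorem gives $\|(1-{\cal P}_{t/2})F\|^2\le(t/2){\cal E}(F)$, and
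$\|{\cal P}_{t/2}j\|^2=\langle j(0)j(t)\rangle$. Thus
\[
\langle\Phi F\rangle\le\|{\cal P}_{t/2}\Phi\|
+\|\Phi\|\sqrt{(t/2){\cal E}(F)} .
\]
The sum $\Phi$ has $O(\ell^3)$ terms with coefficients at most $1/\ell$.
Averaging over the bonds and using Jensen's inequality, we obtain
\[
q-o(1)\le C\beta\ell^2\sqrt{A_L(t)}+C\sqrt{\beta t}/\ell .
\]
Take $\ell=\lceil2C\sqrt{\beta t}/q\rceil$ and let $L\to\infty$.
\end{proof}

\section{Summary and Discussion}
\label{sec:summary}

We have proved that the $\pm J$ XY model has a finite spin-glass transition on
a hierarchical lattice of dimension three. The bonds are independent and
symmetric, and the Hamiltonian has neither anisotropy nor a biquadratic term.
Throughout a prescribed interval of temperatures $\chi_\mathrm{sg}$ grows like
the volume, while $\chi_\mathrm{cg}$ remains bounded.

The mechanism is collinear order. Each bundle favors a canted state with two
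possible signs. Two bundles in series favor parallel and antiparallel terminals
almost equally. This produces a nematic stiffness that grows with the scale.
The remaining random splitting of the two wells freezes the signs of the spins.
A block whose terminals are nearly collinear can hardly distinguish the two
chiralities inside it, as Eq.~(\ref{eq:forget}) shows.

Two conclusions follow for the debate on the two transitions. First, spin-glass
order can exist with no chiral-glass order behind it. This establishes on our
lattice a strong form of the spin-driven order proposed in
Ref.~\onlinecite{YSN}. Second, the premise used there to infer chiral order is
false in general. An argument that $T_\mathrm{sg}\le T_\mathrm{cg}$ on the
simple cubic lattice needs a further input, such as noncollinearity of the
frozen state. Theorem~\ref{thm:cubic} is what we can prove without that input.
The relaxation of the bond chirality is no faster than a power law wherever
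there is spin-glass order.

The limits of the results should be stated. Theorem~\ref{thm:main} is not a
theorem on the simple cubic lattice, and it does not decide between the
estimates of Refs.~\onlinecite{Obuchi} and \onlinecite{YSN}. Like the usual
diamond lattices, $\Gamma_n$ has unbounded coordination numbers. Unlike them,
it is decorated, it depends on $T_1$ and $T_2$, and its rescaling factor grows
with the level. Its dimension is three in the sense of Eq.~(\ref{eq:dim}). The
ratio $N_n/L_n^3$ diverges more slowly than any power of $L_n$, and the proof
uses this excess. We make no claim about $\chi_\mathrm{cg}$ outside
$T_1\le T\le T_2$. Theorem~\ref{thm:cubic} concerns the bond chirality, and its
extension to the plaquette chirality is open.

\begin{thebibliography}{99}
\bibitem{Villain} J. Villain, J. Phys. C \textbf{10}, 4793 (1977).
\bibitem{EA} S. F. Edwards and P. W. Anderson, J. Phys. F \textbf{5}, 965
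(1975).
\bibitem{Morris} B. W. Morris, S. G. Colborne, M. A. Moore, A. J. Bray and
J. Canisius, J. Phys. C \textbf{19}, 1157 (1986).
\bibitem{Jain} S. Jain and A. P. Young, J. Phys. C \textbf{19}, 3913 (1986).
\bibitem{KawamuraLi} H. Kawamura and M. S. Li, Phys. Rev. Lett. \textbf{87},
187204 (2001).
\bibitem{Obuchi} T. Obuchi and H. Kawamura, Phys. Rev. B \textbf{87}, 174438
(2013); arXiv:1212.3804.
\bibitem{LeeYoung} L. W. Lee and A. P. Young, Phys. Rev. Lett. \textbf{90},
227203 (2003).
\bibitem{YSN} T. Yamamoto, T. Sugashima and T. Nakamura,
arXiv:cond-mat/0403381.
\bibitem{Pixley} J. H. Pixley and A. P. Young, Phys. Rev. B \textbf{78}, 014419
(2008); arXiv:0804.3988.
\bibitem{BerkerOstlund} A. N. Berker and S. Ostlund, J. Phys. C \textbf{12},
4961 (1979).
\bibitem{CE} P. Collet and J.-P. Eckmann, Commun. Math. Phys. \textbf{93}, 379
(1984).
\bibitem{Pei} Y. R. Pei, \emph{Positive-temperature spin-glass order on the
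three-dimensional Migdal-Kadanoff lattice}, arXiv:2609.38220.
\bibitem{Ilker} E. Ilker and A. N. Berker, Phys. Rev. E \textbf{87}, 032124
(2013).
\bibitem{Tunca} E. Tunca and A. N. Berker, arXiv:2206.06060.
\bibitem{Hoeffding} W. Hoeffding, J. Am. Stat. Assoc. \textbf{58}, 13 (1963).
\bibitem{Erdos} P. Erd\H{o}s, Bull. Am. Math. Soc. \textbf{51}, 898 (1945).
\bibitem{Slon} J. C. Slonczewski, Phys. Rev. Lett. \textbf{67}, 3172 (1991).
\bibitem{Mermin} N. D. Mermin, J. Math. Phys. \textbf{8}, 1061 (1967).
\end{thebibliography}

\end{document}
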